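# The nonlinear gravitational field of a spatially compact stationary source in $F(X,Y,Z)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field of a stationary source is studied without linearization or spatial symmetry in $F(X,Y,Z)$ gravity, where $X:=R$, $Y:=R_{\mu\nu}R^{\mu\nu}$ and $Z:=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. For a weak source, the linearized metric of Wu and Huang is shown to be the first term of a uniformly convergent series that solves the full field equations. For a source of any strength, the far field is classified. If $F$ contains a term $XZ^k$ ($k\ge1$) or $Z^j$ ($j\ge2$), the correction to General Relativity is not of Yukawa type: the Ricci tensor has a power-law tail whose coefficient is fixed by the mass $M$. Otherwise the Ricci tensor behaves as $e^{-mr}r^{-1-mM}$ times an angular amplitude, where $m$ is the smaller of the two masses of the theory. This amplitude defines nonlinear multipole moments, which reduce to those of Wu and Huang for weak sources. In quadratic gravity, they vanish only if the metric is Ricci-flat near infinity.

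## I. INTRODUCTION

General Relativity (GR) is well tested, but both quantum theory and cosmology suggest adding higher powers of the curvature to its action. A broad class of such models is $F(X,Y,Z)$ gravity. Around flat space it contains, besides the graviton, a scalar of mass $m_1$ and a spin-2 field of mass $m_2$ [1, 2]. To compare it with observation, one needs the field of a body of realistic shape.

Wu and Huang [1] obtained this field in the linear approximation. Their metric is that of GR plus Yukawa terms, whose multipole moments are integrals over the source. Wu and Liang [3] reduced these moments to independent sets and allowed slow motion. These works do not decide whether the linearized metric approximates an actual solution, or whether its Yukawa form survives. The second question matters because any higher-order term that decays as a power will eventually dominate an exponential.

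The nonlinear results closest to this problem assume spherical symmetry. In quadratic gravity, Zhu and Li [4] computed the field of a point mass at second post-Newtonian order. Goldstein and Mashiyane [5] expanded the black holes studied in Ref. [6] about flat space and left convergence open. Both works found terms $e^{-mr}\ln r/r$. Goldstein and Jejjala [7] gave a computer-assisted existence proof for one such black hole. Power-law corrections to the Schwarzschild metric from higher powers of the Riemann tensor are known to first order in the couplings [8–10]. Within GR, weak static elastic bodies without symmetry were constructed in Ref. [11], and a post-Minkowskian recursion for stationary sources was given in Ref. [12].

In this paper both questions are answered for every analytic $F$ with finite positive $m_1^2$ and $m_2^2$. Each sufficiently weak source of the linear theory is shown to generate an exact solution, given by a convergent series. The leading far field of the Ricci tensor is then determined with no restriction on the strength of the source. It is a power law or a modified Yukawa law, according to a simple criterion on $F$.

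Several tools are borrowed. The treatment of the total force and torque adapts the equilibration argument of Ref. [11]. The coordinates at infinity are constructed as in GR [13]. The tensor $P_{\mu\nu}$ below is the covariant version of one introduced in Ref. [1]. The uniqueness proof uses a Carleman estimate of the positive-commutator type [14].

Section II fixes the notation, and Sec. III decomposes the field equations. The exact metric is constructed in Sec. IV. Sections V and VI treat the power-law and Yukawa tails, and Sec. VII treats quadratic gravity. Conclusions are given in Sec. VIII.

## II. NOTATION AND RELEVANT FORMULAS

The conventions are as follows.

- Newton's constant and $c$ equal 1, $\kappa=8\pi$, and the signature is $(-,+,+,+)$. All fields are independent of $x^0$.
- $g=\eta+\gamma$ and $\bar\gamma:=\gamma-\frac12\eta\,\mathrm{tr}\gamma$. In perturbative formulas indices are moved with $\eta$, $\Delta$ is the flat Laplacian, and $(\partial\cdot\tau)^\nu:=\partial_i\tau^{i\nu}$.
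- $r=|\boldsymbol x|$, $n_\mu=(0,x_i/r)$ and $N_{I_l}=n_{i_1}\cdots n_{i_l}$. A hat denotes the symmetric trace-free (STF) part.
- $u=O_\infty(r^{-s})$ means that $\partial^\alpha u=O(r^{-s-|\alpha|})$ for every multi-index $\alpha$.
- A number $p>3$ is fixed, and $|u|_{k,s}:=\sup_{\boldsymbol x}(1+r)^s\|u\|_{W^{k,p}(B_1(\boldsymbol x))}$. This norm controls $k-1$ derivatives pointwise.
- $\mathcal G_a:=(m_a^2-\Delta)^{-1}$ for $a=0,1,2$, with $m_0=0$. Its kernel is $e^{-m_ar}/4\pi r$.

The standard interior estimates for elliptic systems [15] are used freely. They give

$$|\mathcal G_au|_{k+2,s}\le C|u|_{k,s}\qquad(a=1,2),\tag{2.1}$$

$$|\mathcal G_0u|_{0,1}+|\partial\mathcal G_0u|_{0,2}+|\partial^2\mathcal G_0u|_{2,3}\le C|u|_{2,4},\tag{2.2}$$

$$|\partial\mathcal G_0u|_{2,3}\le C|u|_{2,5}\qquad\text{if }\textstyle\int u\,d^3x=0.\tag{2.3}$$

Equation (2.1) follows from the exponential decay of the kernel. For the other two, split the integral into $|\boldsymbol y|<r/2$, $|\boldsymbol x-\boldsymbol y|<r/2$ and the rest. In (2.2) the second region contributes $O(r^{-4}\ln r)$ to $\partial^2\mathcal G_0u$. In (2.3) one first subtracts from the kernel its value at $\boldsymbol y=0$.

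Writing $v$ on $B_{r/2}(\boldsymbol x)$ as a Newtonian potential plus a harmonic function gives, for large $r$,

$$|\partial^2v(\boldsymbol x)|\le C\sup_{B_{r/2}(\boldsymbol x)}\left(r^{-2}|v|+\ln r\,|\Delta v|+|\partial\Delta v|\right).\tag{2.4}$$

Also, if $u=O_\infty(r^{-2-s})$ with $s>-1$ not an integer, then $\Delta v=u$ has a solution $v=O_\infty(r^{-s})$ for large $r$. It is the Newtonian potential with finitely many terms of the expansion of the kernel removed.

Finally, with $\delta_l(z):=(2l+1)!!\,(z^{-1}d/dz)^l(\sinh z/z)$ as in Ref. [1], the plane-wave expansion reads

$$e^{m\boldsymbol n\cdot\boldsymbol y}=\sum_{l=0}^\infty\frac{m^l}{l!}\,\delta_l(m|\boldsymbol y|)\,\hat y_{I_l}N_{I_l}.\tag{2.5}$$

## III. THE FIELD EQUATIONS OF $F(X,Y,Z)$ GRAVITY AND THEIR DECOMPOSITION

The field equations are $H_{\mu\nu}=\kappa T_{\mu\nu}$, where [1]

$$\begin{aligned}H_{\mu\nu}={}&-\tfrac12g_{\mu\nu}F+(R_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F_X-2\nabla^\lambda\nabla_{(\mu}(F_YR_{\nu)\lambda})+g_{\mu\nu}\nabla^\alpha\nabla^\beta(F_YR_{\alpha\beta})\\&+\Box(F_YR_{\mu\nu})+2F_YR_{\mu\alpha}R^\alpha{}_\nu+4\nabla^{(\rho}\nabla^{\sigma)}(F_ZR_{\mu\rho\nu\sigma})+2F_ZR_\mu{}^{\alpha\beta\gamma}R_{\nu\alpha\beta\gamma}.\end{aligned}\tag{3.1}$$

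Throughout, $F$ is a convergent power series,

$$F=X+F_2Y+F_3Z+\tfrac12F_{11}X^2+F_{13}XZ+\tfrac12F_{33}Z^2+\cdots,$$

with

$$m_1^{-2}:=3F_{11}+2F_2+2F_3>0,\qquad m_2^{-2}:=-(F_2+4F_3)>0.$$

Subtracting the Gauss–Bonnet term $F_3(X^2-4Y+Z)$ changes neither $H_{\mu\nu}$ nor the masses. After this subtraction the Lagrangian takes the form

$$X+f_0(Z)+Xf_1(Z)+X^2f_2(X,Y,Z)+Yf_3(X,Y,Z),$$

where $f_2$ and $f_3$ are analytic and

$$f_0(Z):=F(0,0,Z)-F_3Z,\qquad f_1(Z):=F_X(0,0,Z)-1.\tag{3.2}$$

Insert this form in Eq. (3.1). By the contracted Bianchi identity, every divergence of the Riemann tensor is a derivative of the Einstein tensor $G_{\mu\nu}$. Hence

$$H=K_gG+\mathcal BG+J,\tag{3.3}$$

$$K_gS:=(1-m_2^{-2}\Box)S-\tfrac13(m_1^{-2}-m_2^{-2})(g\Box-\nabla\nabla)\,\mathrm{tr}S,$$

$$J_{\mu\nu}:=(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_1+4R_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma f_0'-\tfrac12g_{\mu\nu}f_0+2f_0'R_\mu{}^{\alpha\beta\gamma}R_{\nu\alpha\beta\gamma}.$$

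All remaining terms contain a factor of $G$ or of its derivatives, and they are collected in $\mathcal BG$. Here $\mathcal B$ is a linear operator of order at most two, and each of its coefficients contains a factor of the curvature or of its derivatives.

Let $K$ be $K_g$ for $g=\eta$. It satisfies

$$\mathrm{tr}\,KS=(1-m_1^{-2}\Delta)\,\mathrm{tr}S,\qquad\partial\cdot KS=(1-m_2^{-2}\Delta)\,\partial\cdot S.\tag{3.4}$$

The first identity shows that $K$ is elliptic and gives its inverse,

$$K^{-1}\tau=m_2^2\mathcal G_2\tau+\tfrac13(\eta\Delta-\partial\partial)(\mathcal G_1-\mathcal G_2)\,\mathrm{tr}\tau.\tag{3.5}$$

The kernel of $K^{-1}$ is integrable and decays exponentially. Since $\mathcal G_1-\mathcal G_2=(m_2^2-m_1^2)\mathcal G_1\mathcal G_2$, the operator $K^{-1}$ also obeys the estimate (2.1).

Now write $\mathcal H^{\mu\nu}:=\sqrt{-g}\,H^{\mu\nu}=L\gamma+Q(\gamma)$, where $Q$ is the nonlinear part. With $V:=\partial\cdot\bar\gamma$, the linear part is

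$$L\gamma=KG^{(1)}=\tilde L\gamma+K\left(\partial_{(\mu}V_{\nu)}-\tfrac12\eta_{\mu\nu}\,\partial\cdot V\right),\qquad\tilde L\gamma:=-\tfrac12K\Delta\bar\gamma.\tag{3.6}$$

Here $G^{(1)}$ is the linearized Einstein tensor, so $\partial\cdot L\gamma=0$ identically. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of symmetric tensors with norms

$$\|\gamma\|:=|\gamma|_{0,1}+|\partial\gamma|_{0,2}+|\partial^2\gamma|_{2,3}\qquad\text{and}\qquad|\tau|_{0,4}.$$

The decaying solution of $\tilde L\gamma=\tau$ is $\bar\gamma=2\mathcal G_0K^{-1}\tau$. By Eq. (2.2), this defines a bounded operator $\tilde L^{-1}:\mathcal Y\to\mathcal X$.

The map $Q:\mathcal X\to\mathcal Y$ is analytic near zero. Indeed, $Q$ is affine in $\partial^4\gamma$ and analytic in the lower derivatives, which $\|\gamma\|$ bounds pointwise. Every monomial in its Taylor series has at least two factors and at least two derivatives, so it decays as $r^{-4}$.

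## IV. EXACT METRIC FOR A SPATIALLY COMPACT STATIONARY SOURCE

Let $D\subset\mathbb R^3$ be a bounded connected Lipschitz domain. A *flat source* is a symmetric tensor $t^{\mu\nu}\in L^p(D)$, extended by zero, with $\partial\cdot t=0$ as a distribution on $\mathbb R^3$. These are the sources of the linear theory. In the full theory, $\mathcal T:=\sqrt{-g}\,T$ must instead satisfy

$$\partial\cdot\mathcal T+\Gamma\cdot\mathcal T=0,\qquad(\Gamma\cdot\mathcal T)^\nu:=\Gamma^\nu_{\alpha\beta}\mathcal T^{\alpha\beta}.$$

The body must therefore acquire stresses that support its own weight, and we construct these first.

Let $\xi$ range over the seven fields $(1,\boldsymbol 0)$, $(0,\boldsymbol e_i)$ and $(0,\boldsymbol e_i\times\boldsymbol x)$. Let $\Pi$ be the $L^2(D)$ projection onto their span. Bogovskii's theorem [16] provides a bounded linear right inverse of the divergence, from functions of zero mean in $W_0^{k,p}(D)$ to vector fields in $W_0^{k+1,p}(D)$, for $k=0,1$.

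Given $f^\nu\in L^p(D)$ with $\Pi f=0$, use this inverse to solve $\partial_i\sigma^{i0}=f^0$ and $\partial_js^{ij}=f^i$. The torque of $f$ vanishes, so $s^{[ij]}$ has zero mean. We may therefore also solve $\partial_kc^{ijk}=s^{[ij]}$, with $c^{ijk}=-c^{jik}\in W^{2,p}_0(D)$. Following Belinfante's symmetrization, set

$$\sigma^{ij}:=s^{(ij)}+\partial_k(c^{ikj}+c^{jki}),\qquad\sigma^{00}:=0.$$

This defines a bounded linear map $\sigma=\mathfrak Bf$ into symmetric tensors in $W_0^{1,p}(D)$, with $\partial\cdot\sigma=f$ on $\mathbb R^3$.

Put $\mathcal T=t+\sigma$ and consider the system

$$\gamma=\tilde L^{-1}\left[\kappa\mathcal T-Q(\gamma)\right],\qquad\sigma=-\mathfrak B(1-\Pi)(\Gamma\cdot\mathcal T).\tag{4.1}$$

Its right-hand side is analytic in $(\gamma,\sigma,t)$. At the origin, its derivative in $(\gamma,\sigma)$ is the nilpotent map $(\gamma,\sigma)\mapsto(\kappa\tilde L^{-1}\sigma,0)$. The analytic implicit function theorem [17] gives a unique small solution in $\mathcal X\times W_0^{1,p}(D)$. It is analytic in $t$, with $\|\gamma\|\le C\|t\|_p$ and $\|\sigma\|_{W^{1,p}}\le C\|t\|_p^2$.

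It remains to show that this solves the field equations. Define

$$\tau:=\tilde L\gamma,\qquad f:=\partial\cdot\tau,\qquad\lambda:=\Pi(\Gamma\cdot\mathcal T),\qquad\mathcal E:=\mathcal H-\kappa\mathcal T=(L-\tilde L)\gamma.$$

Then $\tau\in\mathcal Y$, $|\mathcal E|_{0,3}<\infty$, $\partial\cdot\mathcal E=-f$ and $\partial\cdot\mathcal T+\Gamma\cdot\mathcal T=\lambda$. The identity $\partial\cdot\mathcal H+\Gamma\cdot\mathcal H=0$ holds for $\gamma\in\mathcal X$ by mollification. It gives

$$f=\kappa\lambda+\Gamma\cdot\mathcal E.\tag{4.2}$$

In particular, $|f|_{0,5}<\infty$.

Test $f=\partial\cdot\tau$ with $\chi(\boldsymbol x/\varrho)\xi$, where $\chi$ is a cutoff function. Since $\tau^{i\nu}\partial_i\xi_\nu=0$, only the derivative of $\chi$ contributes, and the result is $O(\varrho^{-1})$. Thus $\int f^\nu\xi_\nu\,d^3x=0$ for all seven fields. These seven pairings determine $\lambda$, so Eq. (4.2) yields

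$$\|\lambda\|_p+|f|_{0,5}\le C|\Gamma\cdot\mathcal E|_{0,5}\le C\|\gamma\|\,|\mathcal E|_{0,3}.\tag{4.3}$$

On the other hand, Eq. (3.4) gives $f=-\frac12(1-m_2^{-2}\Delta)\Delta V$. Since $V$ decays, $V=2m_2^2\mathcal G_0\mathcal G_2f$. The integral of $f$ vanishes, so Eqs. (3.6), (2.1) and (2.3) give

$$|\mathcal E|_{0,3}\le C|\partial V|_{2,3}\le C|f|_{0,5}.\tag{4.4}$$

For small $\|\gamma\|$, Eqs. (4.3) and (4.4) force $\mathcal E=0$, $f=0$, $\lambda=0$ and $V=0$.

Conversely, let $(\gamma,\mathcal T)$ be a small solution in $\mathcal X\times L^p(D)$ with $V=0$. Then $\Gamma\cdot\mathcal T=-\partial\cdot\mathcal T$ is annihilated by $\Pi$. Hence $t:=\mathcal T+\mathfrak B(\Gamma\cdot\mathcal T)$ is a flat source, and Eq. (4.1) holds. Replacing $t$ by $\varepsilon t$, we obtain the first result.

**Result 1.** *For every flat source $t$ there is $\varepsilon_0>0$ such that, for $|\varepsilon|<\varepsilon_0$,*

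$$g=\eta+\sum_{n\ge1}\varepsilon^n\gamma_n,\qquad\sqrt{-g}\,T=\varepsilon t+\sum_{n\ge2}\varepsilon^n\sigma_n\tag{4.5}$$

*is an exact solution of $F(X,Y,Z)$ gravity. The two sums converge in $\mathcal X$ and $W_0^{1,p}(D)$ respectively, and hence uniformly on $\mathbb R^3$. The $\sigma_n$ vanish outside $D$, and $\sigma_n^{00}=0$. Every sufficiently small solution in $\mathcal X\times L^p(D)$ with $\partial\cdot\bar\gamma=0$ arises in this way.*

The coefficients follow by iterating Eq. (4.1), and no regularization is needed. By Eq. (3.5), the first one is

$$\gamma_1=2\kappa\left[\mathcal G_0\left(t-\tfrac12\eta\,\mathrm{tr}\,t\right)-\mathcal G_2\left(t-\tfrac13\eta\,\mathrm{tr}\,t\right)+\tfrac16\eta\,\mathcal G_1\mathrm{tr}\,t\right]-\tfrac{2\kappa}3\partial\partial\,\mathcal G_0(\mathcal G_1-\mathcal G_2)\mathrm{tr}\,t.\tag{4.6}$$

Adding the pure gauge term $\frac{2\kappa}3\partial\partial(\mathcal G_0+m_2^{-2})(\mathcal G_1-\mathcal G_2)\mathrm{tr}\,t$ gives exactly the metric of Ref. [1].

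The corrections to the source are uniformly $O(\varepsilon^2)$. So if $t$ is bounded and satisfies the dominant energy condition with a uniform margin on $D$, the exact source satisfies it for small $\varepsilon>0$. A uniform body of arbitrary Lipschitz shape is an example.

The next sections require the decay of all derivatives of $\gamma$. Outside $\bar D$, the equation $\tilde L\gamma+Q(\gamma)=0$ can be read as a homogeneous linear system for $\gamma$ whose coefficients are Hölder continuous and close to those of $\tilde L$. Repeated Schauder estimates show that $\gamma$ is smooth there, and that each derivative is uniformly $O(\varepsilon)$ away from $D$.

We claim that, for every $k\ge2$,

$$\partial^j\gamma=O\big(r^{-1-\min(j,k)+}\big)\quad\text{for all }j\ge0,\tag{4.7}$$

where $+$ denotes an arbitrarily small loss in the exponent. For $k=2$, this follows by interpolation on unit balls between $\partial^2\gamma=O(r^{-3})$ and the bounded higher derivatives.

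Assume Eq. (4.7) for some $k$. Each term in a derivative of $Q$ of order at least $k-1$ has at least two factors and at least $k+1$ derivatives in total. It is therefore $O(r^{-2-k+})$. The same derivatives of $\Delta\bar\gamma=-2K^{-1}(\kappa\mathcal T-Q)$ obey the same bound, because the kernel decays exponentially. Equation (2.4) with $v=\partial^{k-1}\bar\gamma$ gives $\partial^{k+1}\gamma=O(r^{-2-k+})$, and interpolation completes the induction.

Thus $\gamma=O_\infty(r^{-q})$ for every $q<1$, uniformly for small $\varepsilon$.

## V. THE FAR FIELD OF A STATIONARY SOURCE AND ITS POWER-LAW TAILS

From now on, $g$ is any stationary metric that solves the vacuum equations for large $r$ and satisfies

$$\gamma=O_\infty(r^{-q})\qquad\text{for some }\tfrac12<q<1.\tag{5.1}$$

Nothing is assumed about the interior, which may contain a compact star or a black hole. Set $\theta:=2q-1\in(0,1)$.

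We first normalize the coordinates. Solve $\Delta\Xi^\mu=V^\mu$ with $\Xi=O_\infty(r^{1-q})$, and replace $x^\mu$ by $x^\mu+\Xi^\mu$. This preserves Eq. (5.1) and gives $V=O_\infty(r^{-2-\theta})$. No change is needed for the solutions of Sec. IV.

The vacuum equations read $G^{(1)}=(1-K)G^{(1)}-Q$. The operator $1-K$ has only second derivatives, and $Q=O_\infty(r^{-3-\theta})$. Hence $G^{(1)}$ and $\Delta\bar\gamma$ are $O_\infty(r^{-3-\theta})$. It follows that $\bar\gamma_{\mu\nu}=\mathcal M_{\mu\nu}/r+O_\infty(r^{-1-\theta})$ with $\mathcal M$ constant. The bound on $V$ forces $\mathcal M_{i\nu}=0$. Writing $\mathcal M_{00}=4M$, we find

$$g_{\mu\nu}=\eta_{\mu\nu}+\frac{2M}r\delta_{\mu\nu}+O_\infty(r^{-1-\theta}).\tag{5.2}$$

For the solutions (4.5), the mass is $M=\kappa^{-1}\int\tau^{00}d^3x=\varepsilon\int t^{00}d^3x+O(\varepsilon^2)$.

By Eq. (5.2), the Riemann tensor is $R^{\rm S}_{\mu\nu\rho\sigma}+O_\infty(r^{-3-\theta})$, where $R^{\rm S}$ is the linearized Schwarzschild curvature. In particular,

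$$R^{\rm S}_{0i0l}=\frac{M(\delta_{il}-3n_in_l)}{r^3},\qquad Z=\frac{48M^2}{r^6}+O_\infty(r^{-6-\theta}),\tag{5.3}$$

and the coefficients of $\mathcal B$ are $O_\infty(r^{-3})$.

Suppose that $f_0$ and $f_1$ do not both vanish. Write

$$f_0=AZ^j+\cdots,\qquad f_1=BZ^k+\cdots,\qquad d:=\min(6k+2,\;6j-1).$$

Here $j\ge2$ and $k\ge1$ are the lowest powers present, and a power is taken to be infinite if the function vanishes. The four terms of $J$ decay with the exponents $6k+2$, $6j-1$, $6j$ and $6j$. The first two are never equal, so a single term dominates.

By Eq. (3.3), $G=-J+(1-K_g-\mathcal B)G$. The operator in parentheses maps $O_\infty(r^{-s})$ to $O_\infty(r^{-s-2})$. Iterating from $G=O_\infty(r^{-3})$ gives $G=-J+O_\infty(r^{-d-2})$. We now insert Eq. (5.3) and use $R^{\rm S}_{0i0l}\partial_i\partial_lr^{-s}=-2s(s+2)Mr^{-s-5}$.

**Result 2.** *Let $f_0$ or $f_1$ be nonzero. Up to errors $O(r^{-d-\theta})$, every solution obeying Eq. (5.1) has the following Ricci tensor in the coordinates (5.2). If $d=6k+2$,*

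$$\begin{aligned}R_{\mu\nu}&=B(48M^2)^k\left(\partial_\mu\partial_\nu+\tfrac12\eta_{\mu\nu}\Delta\right)r^{-6k},\\R_{00}&=-3k(6k-1)B(48M^2)^k\,r^{-d}.\end{aligned}\tag{5.4}$$

*If $d=6j-1$,*

$$\begin{aligned}R_{\mu\nu}&=-4jA(48M^2)^{j-1}R^{\rm S}_{\mu i\nu l}\,\partial_i\partial_lr^{6-6j},\\R_{00}&=96j(j-1)(3j-2)AM(48M^2)^{j-1}\,r^{-d}.\end{aligned}\tag{5.5}$$

For a generic Lagrangian $F_{13}\ne0$, and then

$$R\simeq\frac{4320\,F_{13}M^2}{r^8},\qquad R_{00}\simeq-\frac{720\,F_{13}M^2}{r^8}.$$

If $F_{13}=0$ and $F_{33}\neq0$, then $R_{00}\simeq18432\,F_{33}M^3/r^{11}$. This is the fall-off associated with the $r^{-9}$ term in $g_{00}$ found perturbatively for black holes in Ref. [9].

The Ricci tensor vanishes outside a source in GR, so these terms are deviations from GR. For $M\ne0$ they dominate every Yukawa term at large distance. Unlike the Yukawa terms, they do not depend on the structure of the source.

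## VI. YUKAWA TAILS AND NONLINEAR MULTIPOLE MOMENTS

Now let $f_0=f_1=0$, so that $(K_g+\mathcal B)G=0$. For large $r$, this is a homogeneous linear elliptic system for $G$ whose coefficients are bounded with all their derivatives.

Write $\approx$ for equality up to terms $\sum_{|\alpha|\le4}c_\alpha\partial^\alpha G$ with $c_\alpha=O_\infty(r^{-1-\theta})$. The Christoffel symbols and the coefficients of $\mathcal B$ are of this size. Covariant derivatives therefore commute in this sense, and $\Box$ may be replaced by $(1+2M/r)^{-1}\Delta$.

The trace of the field equations gives $\Box R\approx m_1^2R$. Substituting this back gives

$$(1-m_2^{-2}\Box)R_{\mu\nu}\approx\Big(1-\frac{m_1^2}{m_2^2}\Big)\Big(\frac{g_{\mu\nu}R}6+\frac{\nabla_\mu\nabla_\nu R}{3m_1^2}\Big)\approx(1-m_2^{-2}\Box)\Big(\frac{g_{\mu\nu}R}6+\frac{\nabla_\mu\nabla_\nu R}{3m_1^2}\Big).$$

Hence the fields

$$u_1:=R,\qquad u_2:=P_{\mu\nu}:=R_{\mu\nu}-\frac{g_{\mu\nu}R}6-\frac{\nabla_\mu\nabla_\nu R}{3m_1^2}$$

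satisfy, component by component,

$$\left[\Delta-m_a^2(1+2M/r)\right]u_a=\rho_a,\qquad\rho_a\approx0.\tag{6.1}$$

The definition of $P$ and the Bianchi identity also give $\mathrm{tr}P\approx0$ and $\nabla^\mu P_{\mu\nu}\approx0$.

Let $\Omega^\beta$ denote products of the rotation generators $x_i\partial_l-x_l\partial_i$, and let $U$ collect all $\Omega^\beta u_a$ up to a fixed order. The generators commute with the left-hand side of Eq. (6.1). Their commutator with an operator having $O_\infty(r^{-s})$ coefficients is an operator of the same kind. Thus the $\Omega^\beta G$ solve a block-triangular elliptic system.

Moreover, $G=P-\frac13gR+\nabla\nabla R/3m_1^2$, so $\sup|U|$ on a unit ball bounds the $H^{-2}$ norm of $\Omega^\beta G$ there. The interior estimates, which hold with any Sobolev norm on the right, give

$$|\partial^\alpha\Omega^\beta G(\boldsymbol x)|\le C_\alpha\sup_{B_1(\boldsymbol x)}|U|,\qquad|\Omega^\beta\rho_a(\boldsymbol x)|\le Cr^{-1-\theta}\sup_{B_1(\boldsymbol x)}|U|.\tag{6.2}$$

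We first bound $U$. Set

$$m:=\min(m_1,m_2),\qquad w:=e^{-mr}r^{-1-mM},\qquad\tilde w:=(2-r^{-\theta/2})\,w+c_0,$$

where $c_0>0$. Since $[\Delta-m^2(1+2M/r)]w=O(r^{-2})w$, direct differentiation gives

$$\left[\Delta-m_a^2(1+2M/r)\right]\tilde w\le-c\,r^{-1-\theta/2}\,\tilde w\tag{6.3}$$

for large $r$, with $c>0$ independent of $c_0$.

Let $\mu$ be the supremum of the ratios $|\Omega^\beta u_a|/\tilde w$ over $r\ge r_0$ and over all components of $U$. It is attained, because $U\to0$ at infinity. Suppose that $\mu>0$ is attained at a point with $r\ge r_0+1$. There, a component of $\pm U$ touches $\mu\tilde w$ from below, and Eqs. (6.1) and (6.3) give

$$|\Omega^\beta\rho_a|\ge c\mu r^{-1-\theta/2}\tilde w.$$

Equation (6.2) bounds the same quantity by $C\mu r^{-1-\theta}\tilde w$, which is a contradiction if $r_0$ is large. Letting $c_0\to0$, we obtain

$$|U|\le Cw\sup_{r_0\le r\le r_0+1}|U|.\tag{6.4}$$

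By Eq. (6.2), every $\partial^\alpha\Omega^\beta u_a$ is $O(w)$.

The angular part of $\Delta$ can now be treated as an error term. Put $y:=\Omega^\beta u_a/w$ and $W:=rw$, and let a prime denote $\partial_r$. Along each ray, Eq. (6.1) becomes

$$W^{-2}(W^2y')'-(m_a^2-m^2)(1+2M/r)\,y=O(r^{-1-\theta}),\tag{6.5}$$

with $y$ and $y'$ bounded.

If $m_a>m$, comparison with $Cr^{-1-\theta}+c_0r$ and the limit $c_0\to0$ give $y=O(r^{-1-\theta})$. In either case, therefore, $(W^2y')'=O(r^{-1-\theta})W^2$. Integrating from infinity shows that $y'$ and $y''$ are $O(r^{-1-\theta})$. So $y$ has a limit, which it approaches with an error $O(r^{-\theta})$, uniformly in $\boldsymbol n$.

This holds for every $\beta$, so the limits are smooth on the sphere. To leading order, first and second derivatives act on $u_a$ by $\partial_i\to-mn_i$. We have obtained the following.

**Result 3.** *Let $f_0=f_1=0$. For every solution obeying Eq. (5.1), the limits $\mathcal S(\boldsymbol n):=\lim R/w$ and $\mathcal P_{\mu\nu}(\boldsymbol n):=\lim P_{\mu\nu}/w$ exist and are smooth in the coordinates (5.2), and*

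$$R_{\mu\nu}=\frac{e^{-mr}}{r^{1+mM}}\left[\mathcal P_{\mu\nu}+\left(\tfrac16\eta_{\mu\nu}+\tfrac13n_\mu n_\nu\right)\mathcal S+O(r^{-\theta})\right].\tag{6.6}$$

*The tensor $\mathcal P$ is trace-free and satisfies $n^\mu\mathcal P_{\mu\nu}=0$. If $m_1>m_2$ then $\mathcal S=0$, and if $m_2>m_1$ then $\mathcal P=0$.*

Results 2 and 3 together show that, for $M\ne0$, the Ricci tensor decays exponentially **if and only if** $F(0,0,Z)=F_3Z$ and $F_X(0,0,Z)=1$.

Expanding $r^{-mM}=1-mM\ln r+\cdots$ produces logarithms of the type found in Refs. [4, 5]. The coefficient agrees with Eq. (3.47) of Ref. [5]. The leading logarithms thus sum to a power, the same one that occurs for a massive test field on the Schwarzschild background.

For each mode with $m_a=m$, define the nonlinear multipole moments by the STF expansions

$$\mathcal S=-2m_1^2\sum_{l}\frac{m_1^l}{l!}\hat{\mathcal Q}_{I_l}N_{I_l},\qquad\mathcal P^{\mu\nu}=2m_2^2\sum_l\frac{m_2^l}{l!}\hat{\mathcal F}^{\mu\nu}_{I_l}N_{I_l}.\tag{6.7}$$

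We evaluate them for the solutions (4.5). The first-order fields are [1]

$$R^{(1)}=-\kappa m_1^2\,\mathcal G_1\mathrm{tr}\,t,\qquad P^{(1)}=\kappa m_2^2\,\mathcal G_2\Big(t-\tfrac13\eta\,\mathrm{tr}\,t+\frac{\partial\partial\,\mathrm{tr}\,t}{3m_2^2}\Big).$$

With $\tilde t(\boldsymbol n):=\int e^{m\boldsymbol n\cdot\boldsymbol y}\,t(\boldsymbol y)\,d^3y$, their amplitudes relative to $e^{-mr}/r$ are

$$\mathcal S^{(1)}=-2m_1^2\,\mathrm{tr}\,\tilde t,\qquad\mathcal P^{(1)}_{\mu\nu}=2m_2^2\left[\tilde t_{\mu\nu}-\tfrac13(\eta_{\mu\nu}-n_\mu n_\nu)\,\mathrm{tr}\,\tilde t\right].\tag{6.8}$$

By Eq. (2.5), their coefficients in (6.7) are the moments $\hat Q_{I_l}$ and $F^{\mu\nu}_{\langle I_l\rangle}$ of Ref. [1].

All constants above depend only on $F$ and on the constants in Eq. (5.1), so they are uniform in $\varepsilon$. By the estimates of Sec. IV, $u_a/\varepsilon$ converges smoothly to its first-order value on compact sets outside $\bar D$. Equations (6.4) and (6.5) then show that $u_a/\varepsilon w$ differs from its limit by at most $Cr^{-\theta}$, uniformly in $\varepsilon$. The limits $r\to\infty$ and $\varepsilon\to0$ can therefore be exchanged.

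The spin-2 amplitude has a definite sign. Conservation gives $n_i\tilde t^{i\nu}=0$, and hence

$$\mathcal P_{00}^{(1)}(\boldsymbol n)=\tfrac43m_2^2\,\big\langle\tilde t_{\mu\nu}\ell^\mu\ell^\nu\big\rangle,$$

where the average is over the null vectors $\ell=(1,\boldsymbol e)$ with $\boldsymbol e\perp\boldsymbol n$. This is nonnegative if $t$ obeys the null energy condition.

Suppose that it vanishes for some $\boldsymbol n$. At almost every point, $t_{\mu\nu}\ell^\mu\ell^\nu$ is then a nonnegative quadratic polynomial in the unit vector $\boldsymbol e$ that vanishes on a great circle. It must equal $b\,(\boldsymbol e\cdot\boldsymbol n)^2$, so $t_{\mu\nu}=a\,\eta_{\mu\nu}+b\,n_\mu n_\nu$ for two functions $a$ and $b$. Conservation in the directions orthogonal to $\boldsymbol n$, together with compact support, gives $a=0$. Conservation along $\boldsymbol n$ then gives $b=0$.

**Result 4.** *Let $f_0=f_1=0$. For the solutions (4.5) and each mode with $m_a=m$,*

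$$\hat{\mathcal Q}_{I_l}=\varepsilon\hat Q_{I_l}+o(\varepsilon),\qquad\hat{\mathcal F}^{\mu\nu}_{I_l}=\varepsilon F^{\mu\nu}_{\langle I_l\rangle}+o(\varepsilon).$$

*If $m_2\le m_1$ and $t\neq0$ obeys the null energy condition, then $\mathcal P_{00}>0$ in every direction for small $\varepsilon>0$. If $m_1\le m_2$ and $\mathrm{tr}\,t\le0$ is not identically zero, the same holds for $\mathcal S$.*

The decay rate in Eq. (6.6) is therefore attained.

## VII. COMPLETENESS OF THE MOMENTS IN QUADRATIC GRAVITY

Let $F=X+F_2Y+F_3Z+\frac12F_{11}X^2$. Then $\mathcal BG$ is algebraic and trace-free, so $\Box R=m_1^2R$ holds exactly. If $R=0$ for large $r$, then $(\Box-m_2^2)R_{\mu\nu}$ is a contraction of the Riemann and Ricci tensors.

In both cases we have a closed system,

$$g^{il}\partial_i\partial_lu-m^2u=O_\infty(r^{-2})\,\partial u+O_\infty(r^{-2})\,u.\tag{7.1}$$

In this section $(u,m)$ stands for $(R,m_1)$ or $(R_{\mu\nu},m_2)$, regardless of which mass is smaller. The argument of Sec. VI applies to Eq. (7.1), so $u/w$ has a smooth limit. We show that $u=0$ for large $r$ if this limit vanishes.

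If $y=O(r^{-s})$ for all $\beta$, the right-hand side of Eq. (6.5) is $O(r^{-1-\theta-s})$. With a vanishing limit, this gives $y=O(r^{-s-\theta})$. By induction, $e^{mr}u$ and its derivatives decay faster than every power of $r$.

Put $z:=\ln r$ and introduce the Riemannian metric $h^{il}:=r^2(1+2M/r)g^{il}$. It differs from the cylinder metric $dz^2+d\Omega^2$ by $O(r^{-1-\theta})$, together with all its derivatives. Below, gradients, norms and integrals refer to $h$. For $\tilde u:=r^{1/2}u$ and $\mathcal V:=m^2(r^2+2Mr)$, Eq. (7.1) gives

$$|(\Delta_h-\mathcal V)\tilde u|\le C\left(|\tilde u|+r^{-1}|\nabla\tilde u|\right).\tag{7.2}$$

For a large parameter $\Lambda$, define

$$\varphi:=mr+\Lambda(2\ln r+r^{-1}),\qquad\psi:=\frac{d\varphi}{dz}=mr+\Lambda(2-r^{-1}),$$

$$E:=|\nabla\varphi|^2-\mathcal V,\qquad\Theta:=\Lambda r+\Lambda^2/r,\qquad\omega:=\psi r^{-1-\theta}.$$

One has

$$E=2m\Lambda(2r-1)+\Lambda^2(2-r^{-1})^2-2m^2Mr+O(\psi^2r^{-1-\theta}).$$

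For large $\Lambda$, the $z$-derivative of the explicit terms is at least $c\,\Theta$. The remainder and its gradient are $O(r^{-\theta}\Theta)$. Also $d\psi/dz>0$. Hence, for large $r$ and with constants independent of $\Lambda$,

$$\nabla\varphi\cdot\nabla E\ge c\,\psi\Theta,\qquad\mathrm{Hess}\,\varphi\ge-C\omega h,\tag{7.3}$$

$$\omega|E|+|\Delta_h\omega|+|\Delta_h^2\varphi|+\omega^2\le Cr^{-\theta}\psi\Theta.\tag{7.4}$$

Let $\chi$ vanish for $r\le r_1$ and equal 1 for $r\ge r_1+1$, and set $v:=e^\varphi\chi\tilde u$. This function decays faster than every power of $r$, so integrations by parts produce no boundary terms. We have

$$e^\varphi(\Delta_h-\mathcal V)e^{-\varphi}=\mathcal A_++\mathcal A_-,\qquad\mathcal A_+:=\Delta_h+E,\qquad\mathcal A_-:=-2\nabla\varphi\cdot\nabla-\Delta_h\varphi,$$

and

$$2\langle\mathcal A_+v,\mathcal A_-v\rangle=\int\left[4\,\mathrm{Hess}\,\varphi(\nabla v,\nabla v)+(2\nabla\varphi\cdot\nabla E-\Delta_h^2\varphi)|v|^2\right].\tag{7.5}$$

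By Eq. (7.4),

$$\int\omega|\nabla v|^2=\int\left[(\omega E+\tfrac12\Delta_h\omega)|v|^2-\omega v\cdot\mathcal A_+v\right]\le Cr_1^{-\theta/2}\Big(\|\mathcal A_+v\|_2^2+\int\psi\Theta|v|^2\Big).$$

For large $r_1$, combining this with Eqs. (7.3)–(7.5) gives

$$\int\left(\psi\Theta|v|^2+\omega|\nabla v|^2\right)\le C\left\|e^\varphi(\Delta_h-\mathcal V)(\chi\tilde u)\right\|_2^2.\tag{7.6}$$

By Eq. (7.2), the integrand on the right is at most $C[(1+r^{-2}\psi^2)|v|^2+r^{-2}|\nabla v|^2]$, apart from terms containing derivatives of $\chi$. This is at most $C/r$ times the integrand on the left, and it is absorbed for large $r_1$. What remains is

$$\int_{r>r_1+1}e^{2\varphi}|\tilde u|^2\le C\int_{r_1<r<r_1+1}e^{2\varphi}\left(|\tilde u|^2+|\nabla\tilde u|^2\right),$$

with $C$ and $r_1$ independent of $\Lambda$. Since $2\ln r+r^{-1}$ is strictly increasing, the limit $\Lambda\to\infty$ forces $u=0$ for $r>r_1+1$.

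**Result 5.** *In quadratic gravity, a solution obeying Eq. (5.1) has exactly one of the following behaviors at large $r$:*

1. *$R=e^{-m_1r}r^{-1-m_1M}\,[\mathcal S(\boldsymbol n)+O(r^{-\theta})]$ with $\mathcal S\not\equiv0$;*
2. *$R=0$, and $R_{\mu\nu}=e^{-m_2r}r^{-1-m_2M}\,[\mathcal P_{\mu\nu}(\boldsymbol n)+O(r^{-\theta})]$ with $\mathcal P\not\equiv0$;*
3. *$R_{\mu\nu}=0$.*

Thus the far field solves the vacuum equations of GR precisely when the scalar moments vanish and the spin-2 moments, which are then defined, vanish too. Vacuum solutions of Einstein–Weyl gravity have $R=0$ and solve the equations of quadratic gravity, so cases 2 and 3 cover that model as well.

## VIII. CONCLUSIONS

The linearized metric of Ref. [1] has been extended to an exact solution of $F(X,Y,Z)$ gravity. The post-Minkowskian series converges on all of space for every sufficiently weak source, and it preserves both the region occupied by the source and the component $\sqrt{-g}\,T^{00}$.

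The Yukawa form of the linear correction does not survive unchanged. For a generic Lagrangian, the leading deviation from GR is a Ricci tensor of order $M^2/r^8$, independent of the structure of the source. For $M\ne0$, exponential decay occurs exactly when $F(0,0,Z)=F_3Z$ and $F_X(0,0,Z)=1$. In that case the Yukawa law acquires the factor $r^{-mM}$, and its amplitude defines multipole moments for sources of any strength. In quadratic gravity these moments detect every departure from Ricci flatness near infinity.

The results have limits. Existence is proved only for weak sources, and their supporting stresses are constructed rather than derived from an equation of state. When $m_1\ne m_2$, the amplitude of the heavier mode is extracted only in the cases of Sec. VII. Result 2 gives only an upper bound when $M=0$. Models with $m_2=\infty$, such as $f(R)$ gravity, are not covered. A natural next step is to separate the heavier mode from the nonlinear terms generated by the lighter one.
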